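# Capacity and Stability of SDMA with Limited Feedback to Within a Vanishing Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much traffic a Space Division Multiple Access (SDMA) downlink with imperfect channel state information (CSI) can carry when arbitrary codes are allowed. A base station with $L$ antennas and power $P$ serves $L$ single-antenna mobiles. Its channel estimates are Rayleigh distributed, and their errors are isotropic with variance of order $\sigma^2=P^{-\alpha}$, $0<\alpha<1$. Earlier converses identify only the coefficient of $\log P$ in the capacity. The sum capacity and the largest stable total arrival rate are both proved here to equal $\log P+(L-1)\log(1/\sigma^2)+C+o(1)$, with an explicit constant $C$. One common layer superposed on dirty paper coded private streams attains this value. The optimal private power is the one for which $\mathbb E[1/(1+\mathsf{INR})]=1/L$, where $\mathsf{INR}$ is the residual interference-to-noise ratio. For two mobiles, the entire stability region is determined to within a vanishing distance, and zero-forcing beamforming with a common layer attains it. The converse shows that every nearly optimal code lets each mobile locate the whole transmitted vector to the precision of the private streams. The constant then follows from a geometric Brascamp–Lieb inequality.

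## I. Introduction

We consider a downlink in which a multi-antenna base station serves several queues at once, using CSI fed back by the mobiles. Its designer needs to know which arrival rates can be supported at a given feedback accuracy, and whether a better code could support more. Huang and Lau [1] studied the first question for zero-forcing beamforming. The second concerns the capacity of the multi-antenna broadcast channel with imperfect CSI, a long-standing open problem [5], [11]. We solve it at high signal-to-noise ratio (SNR), up to an additive error that tends to zero. The solution covers the sum rate for any number of mobiles and the whole region for two.

### A. Prior Work and Motivation

With perfect CSI, dirty paper coding achieves the capacity region [2], and the constant term of the high-SNR sum capacity is known [3]. With limited feedback, zero-forcing keeps its multiplexing gain if each mobile sends about $(L-1)\log_2P$ bits [4]. The work [1] gives feedback rates sufficient to retain a prescribed fraction of the zero-forcing stability region. These results on limited feedback do not bound the performance of other schemes.

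Converses for arbitrary codes begin with Lapidoth, Shamai and Wigger [5]. Davoodi and Jafar [6] introduced aligned image sets and proved that the multiplexing gain is at most $1+(L-1)\alpha$ when the error variance is $P^{-\alpha}$. Rate splitting, in which all mobiles decode a common layer before their private streams, achieves this gain [7]–[9] and the whole region of multiplexing gains [10]. Mao and Clerckx [11] combined rate splitting with dirty paper coding and showed numerically that the combination improves on both. Dirty paper coding under fading was studied in [12].

The multiplexing gain cannot distinguish among these schemes, or say how power should be divided between the layers. Constant-gap results are available for perfect CSI [13] and for delayed CSI [14]. We know of no published result that identifies the constant term for imperfect current CSI. General broadcast theory does not supply it: Marton's inner bound can be suboptimal [15], and the characterization in [16] has auxiliary alphabets of unbounded size.

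### B. Contributions and Organization

Theorem 1 gives the sum capacity to within $o(1)$ for every $L\ge2$ and every $\alpha\in(0,1)$. Theorem 2 gives the whole region for $L=2$ with the same accuracy. Additional common layers, improper signaling and interference alignment therefore cannot provide a nonvanishing gain in either case.

The transmission schemes follow the architectures of [7], [8], [11], with optimized powers and common-layer covariance. The main contribution is the converse. It uses an entropic form of the aligned image sets idea [6], auxiliary receivers in the spirit of [17], and the entropy form of the Brascamp–Lieb inequality [18], [19]. The new steps are a localization property of nearly optimal codes and an argument that turns this property into a sharp bound.

Section II describes the system. Section III presents the inner and outer bounds, and Section IV converts them into a feedback requirement. Section V evaluates the constants, and Section VI concludes. The longer proofs are in the Appendix.

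## II. System Description

Logarithms are natural unless a base is shown, and $\psi$ is the digamma function.

### A. Channel and Limited Feedback

In slot $t$, mobile $k\in\{1,\dots,L\}$ receives
$$Y_k(t)=\mathbf h_k(t)^\dagger\mathbf X(t)+Z_k(t),\qquad \mathbf h_k(t)=\hat{\mathbf h}_k(t)+\sigma\mathbf w_k(t).\tag{1}$$
The noise is $\mathcal{CN}(0,1)$. The $L\times L$ matrix $\hat{\mathbf H}(t)$ with columns $\hat{\mathbf h}_k(t)$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is known to all terminals in slot $t$. Mobile $k$ also knows $\mathbf h_k(t)$.

The errors $\mathbf w_k(t)$ are copies of a vector $\mathbf w\in\mathbb C^L$. Its law is unitarily invariant, $\mathbb E\|\mathbf w\|^2<\infty$, and its first coordinate has a bounded density. Estimates, errors and noises are mutually independent, and independent across mobiles and slots. The base station receives no other feedback, and $\frac1n\sum_{t\le n}\mathbb E\|\mathbf X(t)\|^2\le P$.

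Put $G:=\sigma^{-2}$. As $P\to\infty$ we assume that, for some fixed $\alpha>0$,
$$G\ge P^\alpha\qquad\text{and}\qquad G/P\to0.\tag{2}$$

Two error laws are of particular interest. The choice $\mathbf w\sim\mathcal{CN}(0,\mathbf I)$ is the usual estimation-error model. If $\mathbf w$ is uniform on the unit sphere, its component orthogonal to $\hat{\mathbf h}_k$ is uniform on a ball. This is the additive version of the spherical-cap quantization model of [1], [20].

### B. Data Source and Stability Region

Independent uniform bits arrive at queue $k$ according to an ergodic process of rate $\lambda_k$ nats per slot. A bit leaves the queue when its mobile decides on it. The *stability region* is the closure of the set of vectors $\boldsymbol\lambda$ with the following property: for every $\epsilon>0$, some policy keeps the queue lengths tight with bit error probability at most $\epsilon$.

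A block code with rates above $\boldsymbol\lambda$, padded with random bits when necessary, stabilizes the queues by Loynes' theorem [21]. Thus the stability region contains the capacity region.

For the outer bounds, let $F$ consist of $\hat{\mathbf H}(1),\dots,\hat{\mathbf H}(n)$ and the arrival times, and reveal $F$ to all terminals in advance. Let $O_k:=(\mathbf h_k(t),Y_k(t))_{t\le n}$. We bound
$$R_k:=\tfrac1nI(M_k;O_k\mid F)\tag{3}$$
for every $n$, for independent messages $M_k$, and for every possibly randomized encoder.

By Fano's inequality, such bounds apply to the capacity region. They also apply to the stability region. Take $M_k$ to be the first $n(\lambda_k-\epsilon)$ nats of stream $k$. Under a stable policy these are decided by slot $n$ with probability tending to one, and Fano's inequality for bit errors applies. Both theorems below therefore hold for both regions.

### C. Interference and Beamforming Terms

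Let $\rho:=|w_2|^2+\dots+|w_L|^2$. For $0<\theta\le1/L$ define
$$\Psi(\theta):=\max_{y>0}\big\{(L-1)\theta\log y-\mathbb E\log(1+y\rho)\big\}.\tag{4}$$
The maximizer $y(\theta)$ is the unique solution of
$$\mathbb E\Big[\frac{y\rho}{1+y\rho}\Big]=(L-1)\theta.\tag{5}$$
Let $\mathbf u_k:=\hat{\mathbf h}_k/\|\hat{\mathbf h}_k\|$. For a probability vector $\boldsymbol\nu$ define
$$\beta(\boldsymbol\nu):=\mathbb E\max_{\mathbf S\succeq0,\ \operatorname{tr}\mathbf S=1}\ \sum_k\nu_k\log\mathbf u_k^\dagger\mathbf S\mathbf u_k.\tag{6}$$
Finally, let $\mathbf U$ have rows $\mathbf u_k^\dagger$. We use the standard identities
$$\mathbb E\log\|\hat{\mathbf h}_k\|^2=\psi(L),\qquad \delta:=\mathbb E\log|\det\mathbf U|^2=\sum_{k=1}^L\psi(k)-L\psi(L).$$

## III. Stability for Limited Feedback

Let $y^\star:=y(1/L)$ and $\beta^\star:=\beta(1/L,\dots,1/L)$, and define
$$C^\star(P):=\log P+(L-1)\log G+\sum_{k=1}^L\psi(k)+\beta^\star+L\Psi(1/L).\tag{7}$$
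This section shows that $C^\star(P)$ is the largest total rate up to $o(1)$, and then treats the whole region for two mobiles.

### A. Achievable Departure Rates

The base station sends $\mathbf X=\mathbf X_c+\mathbf X_p$. The private layer $\mathbf X_p\sim\mathcal{CN}(0,q\mathbf I)$, with $q=y^\star G$, is dirty paper coded for the estimated channels. The common layer $\mathbf X_c\sim\mathcal{CN}(0,(P-Lq)\mathbf S)$ is decoded by every mobile, where $\mathbf S$ attains (6) with equal weights. The common rate may be divided among the queues arbitrarily.

**Lemma 1.** *This scheme achieves the common rate $\log(P/q)+\beta^\star-o(1)$ together with the private rates*
$$\log q+\psi(L-k+1)-\mathbb E\log(1+y^\star\rho)-o(1),\qquad 1\le k\le L.$$
*These rates sum to $C^\star(P)-o(1)$.*

*Proof:* See Appendix A. □

### B. Outer Bound

From now on, all information quantities are conditioned on $F$. We write $\bar I:=I/n$, and $\bar{\mathbb E}$ denotes expectation combined with an average over slots. The letter $c$ denotes constants independent of $P$, $n$ and the code. All $o(1)$ terms vanish as $P\to\infty$, uniformly in $n$ and the code.

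Rescale the input as $\mathbf x:=\sigma\mathbf X$ and the channels as $\mathbf g_k:=\sqrt G\,\hat{\mathbf h}_k+\mathbf w_k$, so that $Y_k=\mathbf g_k^\dagger\mathbf x+Z_k$. In these units the private layer has power of order one. Define
$$a_k:=\bar I(\mathbf x;O_k),\qquad\text{so that}\qquad a_k-R_k=\bar I(\mathbf x;O_k\mid M_k).$$

**Lemma 2.** *For every probability vector $\boldsymbol\nu$, $\ \sum_k\nu_ka_k\le\log P+\psi(L)+\beta(\boldsymbol\nu)+o(1)$.*

*Proof:* See Appendix B. □

A *replica* of $\mathbf x$ given some data is a conditionally independent sample from the posterior of $\mathbf x$. Let $\mathbf x_k'$ be a replica of the whole input sequence given $(O_k,M_k)$. With $\langle\mathbf v\rangle:=\log(1+\|\mathbf v\|^2)$, put
$$\tau_k(t):=\langle\mathbf x(t)-\mathbf x_k'(t)\rangle,\qquad\bar\tau_k:=\bar{\mathbb E}\tau_k.$$

**Lemma 3.** *Every code satisfies*
$$\sum_kR_k\le\log P+(L-1)\log G+c-\frac{\alpha}{2L}\sum_k\bar\tau_k.$$

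*Proof:* See Appendix D. □

Hence $\bar\tau_k=O(1)$ for any code within a constant of the sum capacity. Each mobile can then estimate all $L$ coordinates of the input to about the level of the private layer. In this sense every good code behaves like rate splitting.

The estimate may still be very poor in a small set $\mathcal B$ of slots. The next lemma treats these slots separately and compares the mobiles with auxiliary receivers $J,K_1,\dots,K_L$. Outside $\mathcal B$, receiver $J$ sees the input accurately in all directions, while $K_k$ sees it accurately only along $\mathbf u_k$.

**Lemma 4.** *Suppose that $\sum_kR_k\ge\log P+(L-1)\log G-c_0$ for a fixed $c_0$. There are a random set $\mathcal B$, outputs $J,K_1,\dots,K_L$ and a number $\Lambda$ such that the quantities*
$$I_J:=\bar I(\mathbf x;J|\mathcal B),\quad I_k:=\bar I(\mathbf x;K_k|\mathcal B),\quad\tilde I_k:=\bar I(\mathbf x;K_k|M_k,\mathcal B),\quad\ell_k:=\bar I(M_k;J|\mathcal B)$$
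*satisfy*
$$\sum_k\ell_k\le I_J+o(1),\qquad\tilde I_k\ge I_k-\ell_k,\tag{8}$$
$$I_k\ge a_k-\log G-\psi(L)+\Lambda-o(1),\tag{9}$$
*and, for every fixed $\theta\in(0,1/L]$,*
$$a_k-R_k\ge(1-\theta)\tilde I_k+\theta(I_J-\ell_k)-\theta\big[(L-1)\Lambda+\delta\big]-\Psi(\theta)-o(1).\tag{10}$$

*Proof:* See Appendix E. □

### C. Maximum Total Arrival Rate

The two bounds meet, which gives the main result.

**Theorem 1.** *Under (2), the sum capacity and the largest total arrival rate in the stability region both equal $C^\star(P)+o(1)$.*

*Proof:* Lemma 1 gives the lower bound. For the upper bound we may assume $\sum_kR_k\ge C^\star(P)$, so that Lemma 4 applies. Take $\theta=1/L$ in (10), and substitute the second inequality of (8) and then (9). The terms in $\Lambda$ cancel, leaving
$$R_k\le\frac{a_k}L+\frac{L-1}L\big(\log G+\psi(L)\big)+\frac\delta L+\Psi(1/L)+\ell_k-\frac{I_J}L+o(1).$$
Sum over $k$, and apply the first inequality of (8) and Lemma 2. The result is $\sum_kR_k\le C^\star(P)+o(1)$. □

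By (5), the optimal private power satisfies $\mathbb E[1/(1+y^\star\rho)]=1/L$. Here $y^\star\rho$ is the residual interference-to-noise ratio. The converse selects the same value, because it makes the normalized vectors in Lemma 7 (Appendix C) isotropic.

Since the common rate can be divided freely, Theorem 1 locates an entire face of the region.

**Corollary 1.** *There is a constant $c$ with the following property. For each $\epsilon>0$ and all large $P$, a vector with $\min_k\lambda_k\ge\log G+c$ lies in the stability region if $\sum_k\lambda_k\le C^\star(P)-\epsilon$, and lies outside it if $\sum_k\lambda_k\ge C^\star(P)+\epsilon$.*

### D. Stability Region for Two Mobiles

For $L=2$, define $\phi(0):=\psi(2)$ and, for $0<r\le1$,
$$\phi(r):=\psi(2)+r\psi(1)+\min_{r^2/(1+r)\le\nu\le r/2}\big\{\beta(1-\nu,\nu)+\Psi(r-\nu)+r\Psi(\nu/r)\big\}.\tag{11}$$

**Theorem 2.** *Let $L=2$ and assume (2). Uniformly in $r\in[0,1]$, the maximum of $\lambda_1+r\lambda_2$ over the stability region, or over the capacity region, is*
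$$\log P+r\log G+\phi(r)+o(1).$$
*It is attained to within $o(1)$ by a common layer superposed on two zero-forcing streams.*

*Proof:* See Appendix F. □

By symmetry, this gives the support function in every nonnegative direction. The convex hull of the rates of these linear schemes is therefore within vanishing Hausdorff distance of the entire region. For two mobiles, dirty paper coding is asymptotically unnecessary.

## IV. CSI Feedback Requirements

Consider the spherical-cap model with the channel gains reported separately, as in [20]. A mobile that spends $B_k$ bits on its channel direction leaves an orthogonal error of squared radius $\|\hat{\mathbf h}_k\|^22^{-B_k/(L-1)}$. Holding this quantity at $\sigma^2$ costs on average
$$B:=(L-1)\,\mathbb E\log_2\big(G\|\hat{\mathbf h}_k\|^2\big)$$
bits per mobile. Substituting into (7) gives the following result.

**Corollary 2.** *In this model and under (2), the largest stable total arrival rate is $\log_2P+B+c_L+o(1)$ bits per slot, where*
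$$c_L:=\frac1{\log2}\Big[\sum_{k=1}^L\psi(k)-(L-1)\psi(L)+\beta^\star+L\Psi(1/L)\Big].$$

Thus $B=\lambda-\log_2P-c_L+o(1)$ bits are necessary and sufficient for a total rate of $\lambda$ bits per slot. One more feedback bit from every mobile buys one more bit of total throughput. Necessity here is over all codes and queue control policies, with the quantization model held fixed.

## V. Numerical Results

We evaluate the constants for $L=2$. The maximum in (6) with equal weights is $\log\frac{1+|\mathbf u_1^\dagger\mathbf u_2|}2$. Since $|\mathbf u_1^\dagger\mathbf u_2|^2$ is uniform on $[0,1]$, we have $\beta^\star=\frac12-\log2$. An isotropic common layer would therefore lose half a nat.

The table gives the remaining constants, with $E_1$ denoting the exponential integral.

| Error law | Equation for $y^\star$ | $y^\star$ | $2\Psi(1/2)$ | $C^\star-\log(PG)$ |
|---|---|---|---|---|
| Gaussian | $e^{1/y}E_1(1/y)=y/2$ | 1.64 | $\log y^\star-y^\star$ | −2.15 bits |
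| Spherical cap | $\log(1+y)=y/2$ | 2.51 | $\log y^\star-y^\star+1$ | −1.35 bits |

In the cap model, the two-mobile sum capacity is $\log_2P+B+c_2+o(1)$ bits with $c_2\approx-1.96$.

## VI. Conclusion

We have determined the sum capacity of SDMA with imperfect CSI to within a vanishing gap, together with the whole region for two mobiles. Rate splitting with a single common layer is asymptotically optimal in both cases.

Several questions remain open. For $L\ge3$ we have determined the sum-rate face but not the rest of the boundary. The sharp constant relies on isotropic errors with a common law, so it does not cover unequal accuracies or feedback that omits the channel gain. The regimes of fixed $\sigma$ and bounded $P\sigma^2$ lie outside (2). Finally, the proof gives only a very slow rate of convergence, and it does not address queueing delay.

## Appendix

### A. Proof for Lemma 1

We use superposition coding with successive Marton encoding [22]. For auxiliaries $V_k:=\hat{\mathbf h}_k^\dagger\mathbf X_p$, this achieves the common rate $\min_kI(\mathbf X_c;Y_k|\mathbf h_k,\hat{\mathbf H})$ and the private rates
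$$I(V_k;Y_k|\mathbf X_c,\mathbf h_k,\hat{\mathbf H})-I(V_k;V_1,\dots,V_{k-1}|\hat{\mathbf H}).$$
Causal knowledge of $\hat{\mathbf H}$ suffices. For fixed $P$, the precoders can be approximated by finitely valued functions of $\hat{\mathbf H}$ at arbitrarily small loss, and the resulting classes of slots can be multiplexed as in [23].

The common rate at mobile $k$ is at least
$$\log(P-Lq)+\mathbb E\log\mathbf h_k^\dagger\mathbf S\mathbf h_k-\mathbb E\log(1+q\|\mathbf h_k\|^2).$$
The function $z\mapsto\log(\hat{\mathbf h}_k+z\mathbf w_k)^\dagger\mathbf S(\hat{\mathbf h}_k+z\mathbf w_k)$ is subharmonic, and $\mathbf w_k$ is phase invariant. Therefore
$$\mathbb E\log\mathbf h_k^\dagger\mathbf S\mathbf h_k\ge\psi(L)+\mathbb E\log\mathbf u_k^\dagger\mathbf S\mathbf u_k.\tag{12}$$
The optimal values $\mathbf u_k^\dagger\mathbf S\mathbf u_k$ are unique by strict concavity, hence exchangeable. So the last expectation equals $\beta^\star$. The reverse Fatou lemma gives $\mathbb E\log(1+q\|\mathbf h_k\|^2)\le\log q+\psi(L)+o(1)$. Since $q=o(P)$, the common rate follows.

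The $k$th private rate is $\mathbb E\log(qd_k^2/v_k)$. Here $d_k$ is the distance from $\hat{\mathbf h}_k$ to the span of the preceding estimates, so $\mathbb E\log d_k^2=\psi(L-k+1)$, and
$$v_k=\min_{z\in\mathbb C}\big\{q\|\hat{\mathbf h}_k-z\mathbf h_k\|^2+|z|^2\big\}.$$
Taking $z=1$ gives $v_k\le1+y^\star\|\mathbf w_k\|^2$. Taking $z=\|\hat{\mathbf h}_k\|^2/(\hat{\mathbf h}_k^\dagger\mathbf h_k)$, which tends to one, gives $\limsup v_k\le1+y^\star\|\mathbf w_{k\perp}\|^2$. The subscript $\perp$ denotes the component orthogonal to $\mathbf u_k$. The reverse Fatou lemma completes the proof.

### B. Proof for Lemma 2

Let $\mathbf S_t:=\mathbb E[\mathbf X(t)\mathbf X(t)^\dagger|F]$. The Gaussian entropy bound and Jensen's inequality give
$$a_k\le\bar{\mathbb E}\log\big(1+c\sigma^2\operatorname{tr}\mathbf S_t+\hat{\mathbf h}_k^\dagger\mathbf S_t\hat{\mathbf h}_k\big)\le\bar{\mathbb E}\log\hat{\mathbf h}_k^\dagger\tilde{\mathbf S}_t\hat{\mathbf h}_k,$$
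where $\tilde{\mathbf S}_t:=\mathbf S_t+(1+c\sigma^2\operatorname{tr}\mathbf S_t)\sum_m\hat{\mathbf h}_m\hat{\mathbf h}_m^\dagger/\|\hat{\mathbf h}_m\|^4$. Hence
$$\sum_k\nu_ka_k\le\bar{\mathbb E}\log\operatorname{tr}\tilde{\mathbf S}_t+\psi(L)+\beta(\boldsymbol\nu).$$
Put $Q:=\sum_m\|\hat{\mathbf h}_m\|^{-2}$, so that $\mathbb EQ\le2$. Since $\operatorname{tr}\tilde{\mathbf S}_t\le(\operatorname{tr}\mathbf S_t+Q)(1+c\sigma^2Q)$, the first term is at most $\log(P+2)+2c\sigma^2$.

### C. Three Information Inequalities

Let $T$ be side information that determines a set $\mathcal I$ of slots. An *observation* of $\mathbf x$ is a collection
$$O=\big(\mathbf g(t),\ \mathbf g(t)^\dagger\mathbf x(t)+Z(t)\big)_{t\in\mathcal I}.$$
Under its *nominal law*, all the $\mathbf g(t)$ and $Z(t)$ are independent of each other and of $(\mathbf x,T)$, with prescribed laws for $\mathbf g(t)$ and with $Z(t)\sim\mathcal{CN}(0,1)$. The *tilt* of $O$ is the average relative entropy of the actual law of $(\mathbf g,Z)$ given $(\mathbf x,T)$, with respect to the nominal law.

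We repeatedly use
$$\langle\mathbf a^\dagger\mathbf v\rangle\le\langle\mathbf a\rangle+\langle\mathbf v\rangle,\qquad\langle\mathbf a+\mathbf v\rangle\le\langle\mathbf a\rangle+\langle\mathbf v\rangle+\log2.$$
Put $f(z):=\langle z\rangle+2\log(1+\langle z\rangle)$, so that $\int_{\mathbb C}e^{-f}=\pi$.

**Lemma 5.** *Let $O$ and $O'$ be observations with tilts $\kappa$ and $\kappa'$, built from $(\mathbf g,Z)$ and $(\mathbf g',Z')$. Suppose that under the nominal law, $\mathbf g(t)^\dagger\mathbf v$ has a uniformly bounded density for all unit vectors $\mathbf v$. Let $\mathbf x'$ be a replica given $(O,T)$, and let $\boldsymbol\Delta:=\mathbf x-\mathbf x'$. Couple $O'$ to be independent of $(O,\mathbf x')$ given $(\mathbf x,T)$. Then*
$$I(\mathbf x;O'|T)-I(\mathbf x;O|T)\le\kappa+\kappa'+\mathbb E\sum_{t\in\mathcal I}\Big[f(\mathbf g'^\dagger\boldsymbol\Delta+Z')-\langle\boldsymbol\Delta\rangle+2\langle\mathbf g^\dagger\boldsymbol\Delta\rangle+c\Big].$$
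*Moreover, $\mathbf g^\dagger\boldsymbol\Delta=Z^\sharp-Z$, where $(Z^\sharp,T)$ has the same law as $(Z,T)$.*

*Proof:* The triples $(\mathbf x',O,T)$ and $(\mathbf x,O,T)$ have the same law. Subtracting $\mathbf g^\dagger\mathbf x'$ from the output defines $Z^\sharp$ and proves the last assertion.

Let $\mu$ be the nominal law of $\mathbf g$. By data processing,
$$I(\mathbf x;O|T)\ge I(\mathbf x;\mathbf x'|T)+I(\mathbf x;\mathbf g|\mathbf x',T),$$
and the last term equals $D(P_{\mathbf g|\mathbf x,\mathbf x',T}\|\mu)-D(P_{\mathbf g|\mathbf x',T}\|\mu)$. The second divergence is at most $\kappa$, by the equality of laws.

For fixed $\boldsymbol\Delta$, the density assumption gives
$$\mathbb E_\mu\frac{1+\|\boldsymbol\Delta\|^2}{(1+|\mathbf g^\dagger\boldsymbol\Delta|^2)^2}\le(1+\|\boldsymbol\Delta\|^2)\min\{1,c\|\boldsymbol\Delta\|^{-2}\}\le1+c.$$
By the Donsker–Varadhan inequality, the first divergence is therefore at least $\mathbb E\sum_t[\langle\boldsymbol\Delta\rangle-2\langle\mathbf g^\dagger\boldsymbol\Delta\rangle-c]$.

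On the other hand, $I(\mathbf x;O'|T)\le I(\mathbf x;\mathbf x'|T)+I(\mathbf x;O'|\mathbf x',T)$. Bound the last term by the relative entropy to a reference law in which $\mathbf g'$ is nominal and each output has density $e^{-f(\,\cdot\,-\mathbf g'^\dagger\mathbf x')}/\pi$. This gives at most $\kappa'+\mathbb E\sum_tf(\mathbf g'^\dagger\boldsymbol\Delta+Z')$. Subtracting the two estimates proves the lemma. □

**Lemma 6.** *Let $O$ be a one-slot observation with tilt $\kappa$, and let $O^\circ$ be its nominal version with the same input law. Let $v$ be the nominal value of $\mathbb E|\mathbf g^\dagger(\mathbf x-\mathbf m)|^2$ for a fixed vector $\mathbf m$. For $0<\eta\le1/4$,*
$$I(\mathbf x;O)\ge I(\mathbf x;O^\circ)-\kappa/\eta-c\eta\big(1+\log(1+v)\big)^2.$$

*Proof:* Let $p_{\mathbf g}$ be the nominal output density given $\mathbf g$, and put $\zeta:=-\log(\pi p_{\mathbf g}(Y))\ge0$. The nominal information density is $\imath=\zeta-|Z|^2$. Using the nominal posterior as a test kernel gives $I(\mathbf x;O)\ge\mathbb E\imath$, while $I(\mathbf x;O^\circ)=\mathbb E^\circ\imath$.

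Since $\imath\ge-|Z|^2$, the Donsker–Varadhan inequality and Taylor's formula give
$$-\eta\,\mathbb E\imath\le\kappa+\log\mathbb E^\circ e^{-\eta\imath}\le\kappa-\eta\,\mathbb E^\circ\imath+\tfrac{\eta^2}2\,\mathbb E^\circ\big[\imath^2e^{|Z|^2/4}\big].$$
Splitting according to whether $|Y-\mathbf g^\dagger\mathbf m|^2>u$ gives $\Pr^\circ(\zeta>z)\le(1+v)/u+ue^{-z}$ for all $u>0$. Hence $\Pr^\circ(\zeta>z)\le2\sqrt{1+v}\,e^{-z/2}$, and $\mathbb E^\circ\imath^4\le c(1+\log(1+v))^4$. The Cauchy–Schwarz inequality finishes the proof. □

The next lemma is a geometric Brascamp–Lieb inequality. We include the standard heat-flow argument [18], [19].

**Lemma 7.** *Let $0<\theta\le1/L$ and $\mathbf b:=\big(1,\sqrt{y(\theta)}\,w_2,\dots,\sqrt{y(\theta)}\,w_L\big)$. Let $\boldsymbol\xi\in\mathbb C^L$ be independent of $\mathbf b$, with finite entropy and second moment. Suppose that $\boldsymbol\xi$ is the sum of a random vector and an independent $\mathcal{CN}(0,1)$ noise in the first coordinate. Then*
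$$h(\mathbf b^\dagger\boldsymbol\xi\mid\mathbf b)\ge\theta h(\boldsymbol\xi)+(1-L\theta)\log\pi e+\mathbb E\log(1+y(\theta)\rho).$$

*Proof:* Put $\hat{\mathbf b}:=\mathbf b/\|\mathbf b\|$. By (5) and unitary invariance,
$$\mathbb E\hat{\mathbf b}\hat{\mathbf b}^\dagger=\theta\mathbf I+(1-L\theta)\operatorname{diag}(1,0,\dots,0).$$
Let $\boldsymbol\xi_u$ be $\boldsymbol\xi$ plus independent $\mathcal{CN}(0,u\mathbf I)$ noise. Let $\mathbf F_u$ be its Fisher information matrix, normalized so that $\frac d{du}h(\boldsymbol\xi_u)=\operatorname{tr}\mathbf F_u$.

The score of a projection is a conditional expectation of the projected score. So the Fisher information of $\hat{\mathbf b}^\dagger\boldsymbol\xi_u$ is at most $\hat{\mathbf b}^\dagger\mathbf F_u\hat{\mathbf b}$. The noise in the first coordinate gives $(\mathbf F_u)_{11}\le1/(1+u)$. By de Bruijn's identity,
$$h(\hat{\mathbf b}^\dagger\boldsymbol\xi_u|\mathbf b)-\theta h(\boldsymbol\xi_u)-(1-L\theta)\log\pi e(1+u)$$
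is nonincreasing in $u$. It tends to zero as $u\to\infty$, so it is nonnegative. Let $u\downarrow0$, using $h(\boldsymbol\xi_u)\ge h(\boldsymbol\xi)$, and add $\mathbb E\log\|\mathbf b\|^2$. □

### D. Proof for Lemma 3

For each $m$, let $\tilde O_m$ be the observation of $\mathbf x$ over all slots with channel $\tilde{\mathbf h}_m:=\hat{\mathbf h}_m+\sigma\tilde{\mathbf w}$, where the errors and noises are fresh. It is equivalent to $O_m$ with the noise variance raised to $G$. Hence $\bar I(\mathbf x;\tilde O_m)\ge a_m-\log G$.

Independence of the messages gives $\sum_k\bar I(M_k;\tilde O_m)\le\bar I(\mathbf x;\tilde O_m)$. Therefore
$$\sum_k\bar I(\mathbf x;\tilde O_m|M_k)\ge(L-1)(a_m-\log G).\tag{13}$$

Apply Lemma 5 with $T=M_k$, $O=O_k$ and $O'=\tilde O_m$. Both tilts vanish, and $\bar{\mathbb E}\langle\mathbf g_k^\dagger\boldsymbol\Delta\rangle\le c$. For every $m$, the quantity $\langle\tilde{\mathbf h}_m^\dagger\boldsymbol\Delta+Z'\rangle$ is at most $\tau_k$ plus a term of bounded mean. For $m=k$ we have
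$$\tilde{\mathbf h}_k^\dagger\boldsymbol\Delta=\sigma\mathbf g_k^\dagger\boldsymbol\Delta+\sigma(\tilde{\mathbf w}-\mathbf w_k)^\dagger\boldsymbol\Delta,$$
so $\tau_k$ improves to $(\tau_k-\log G)^+$. Jensen's inequality now gives
$$\bar I(\mathbf x;\tilde O_m|M_k)\le a_k-R_k+2\log(1+\bar\tau_k)+c-\mathbb 1\{m=k\}\,\bar{\mathbb E}\min(\tau_k,\log G).\tag{14}$$

Since $\bar{\mathbb E}\|\boldsymbol\Delta\|^2\le4P$, we have $\bar{\mathbb E}(\tau_k-\log P)^+\le5$. By (2), $\bar{\mathbb E}\min(\tau_k,\log G)\ge\alpha(\bar\tau_k-5)$. Sum (14) over $k$, use (13), and average over $m$:
$$\sum_kR_k\le\frac1L\sum_ka_k+(L-1)\log G+c+\sum_k\Big[2\log(1+\bar\tau_k)-\frac\alpha L\bar\tau_k\Big].$$
Lemma 2 and the bound $2\log(1+\tau)\le\alpha\tau/(2L)+c$ complete the proof.

### E. Proof for Lemma 4

**Step 1: the bad slots.** Lemma 3 gives $\sum_k\bar\tau_k\le c$. Consider the numbers $s=(\log\log P)^{10^i}$, $i=0,1,\dots$, that do not exceed $\sqrt{\log P}$. There are unboundedly many of them as $P\to\infty$, and the intervals $(s,s^{10}]$ are disjoint. We can therefore choose one such $s$ with
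$$\sum_k\bar{\mathbb E}\big[\tau_k\mathbb 1\{s<\tau_k\le s^{10}\}\big]=o(1).\tag{15}$$

Let $\mathcal B$ be the set of slots in which some $\tau_k$ exceeds $s^{10}$, or in which $\|\hat{\mathbf H}\|$ or $\|\hat{\mathbf H}^{-1}\|$ exceeds $e^s$. Let $\mathcal G$ be its complement. Markov's inequality and the standard singular value tails of Gaussian matrices give
$$p:=\mathbb E|\mathcal B|/n=O(s^{-10}),\qquad H(\mathcal B)/n=O(s^{-9}).\tag{16}$$
By the Cauchy–Schwarz inequality, a per-slot quantity with mean square $O(s^2)$ contributes only $o(1)$ on the bad slots.

**Step 2: the auxiliary receivers.** Put $\gamma:=Ge^{-5s}$ and $\Lambda:=(1-p)\log\gamma$. By (2), $\gamma$ exceeds every fixed power of $e^s$ for large $P$. In a good slot define
$$J:=\mathbf x+\mathbf N,\qquad\mathbf N:=\gamma^{-1/2}\mathbf U^{-1}\mathbf N_0,\qquad K_k:=J+e^s(\mathbf I-\mathbf u_k\mathbf u_k^\dagger)\mathbf N_1,$$
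with fresh standard complex Gaussian vectors $\mathbf N_0,\mathbf N_1$. Note that $\|\mathbf U^{-1}\|\le e^{2s}$, that $\mathbf u_k^\dagger\mathbf N\sim\mathcal{CN}(0,1/\gamma)$, and that $K_k$ determines $\mathbf u_k^\dagger J$.

On the bad slots, $J$ and every $K_k$ equal one observation $A$ of $\mathbf x$, with fresh $\mathcal{CN}(0,\mathbf I)$ channel vectors and fresh unit noise.

Given $\mathcal B$, the variables $M_k,\mathbf x,J,K_k$ form a Markov chain. This proves the second inequality of (8), and also $\bar I(\mathbf x;J|M_k,\mathcal B)=I_J-\ell_k$. Independence of the messages gives the first inequality:
$$\sum_k\ell_k\le\bar I(M_1,\dots,M_L;J,\mathcal B)\le I_J+H(\mathcal B)/n.$$

Fix $k$ and drop it from the notation. Conditioning on $\mathcal B$ tilts the errors and noises $\omega:=(\mathbf w,Z)$ of this mobile. Let $\Theta$ collect the messages, the input and all the randomness of the auxiliary receivers. Since $\omega$ is independent of $\Theta$, its relative entropy given $(\Theta,\mathcal B)$ with respect to the nominal law is
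$$I(\omega;\mathcal B|\Theta)\le H(\mathcal B).\tag{17}$$
By the chain rule and convexity, each tilt of $O_{\mathcal B}$ or $O_{\mathcal G}$ used below is at most $H(\mathcal B)$. The same bound holds for the sum of the one-slot tilts in Step 7.

**Step 3: comparison on the bad slots.** We claim that
$$\bar I(\mathbf x;O_{\mathcal B}|T)\le\bar I(\mathbf x;A|T)+p\log G+o(1)\qquad\text{for }T=(K_{\mathcal G},\mathcal B),\tag{18}$$
$$\bar I(\mathbf x;A|T)\le\bar I(\mathbf x;O_{\mathcal B}|T)+o(1)\qquad\text{for }T=(O_{\mathcal G},K_{\mathcal G},M,\mathcal B).\tag{19}$$
Apply Lemma 5 with $\mathcal I=\mathcal B$, taking the replica from $A$ for (18) and from $O_{\mathcal B}$ for (19). In both cases use
$$\langle\mathbf g'^\dagger\boldsymbol\Delta+Z'\rangle-\langle\boldsymbol\Delta\rangle\le\langle\mathbf g'\rangle+\langle Z'\rangle+\log2.$$
In (18), $\langle\mathbf g'\rangle\le\log G+\langle\mathbf h\rangle$, which produces the term $p\log G$. Since $\bar{\mathbb E}\|\boldsymbol\Delta\|^2\le4P$, the iterated logarithm in $f$ has mean square $O((\log\log P)^2)=O(s^2)$. All other terms have bounded mean square. Step 1 and (17) prove the claim.

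**Step 4: proof of (9).** By the chain rule,
$$a_k\le H(\mathcal B)/n+\bar I(\mathbf x;K_{\mathcal G},O_{\mathcal B}|\mathcal B)+\bar I(\mathbf x;O_{\mathcal G}|K_{\mathcal G},O_{\mathcal B},\mathcal B).$$
By (18), the second term is at most $I_k+p\log G+o(1)$.

For the third term, use the reference law with nominal $\mathbf g$ and $Y\sim\mathcal{CN}(\mathbf g^\dagger K,v)$, where $v:=G\|\hat{\mathbf h}\|^2/\gamma\ge e^{3s}$. This bounds it by
$$H(\mathcal B)/n+\bar{\mathbb E}\Big[\mathbb 1_{\mathcal G}\big(\log v-|Z|^2+|Y-\mathbf g^\dagger K|^2/v\big)\Big].$$
Now
$$Y-\mathbf g^\dagger K=-\sqrt G\,\hat{\mathbf h}^\dagger\mathbf N+\big[Z-\mathbf w^\dagger(K-\mathbf x)\big].$$
The first summand has variance $v$, and its noise is independent of $\mathcal B$. The bracket has mean square $O(e^{2s})$ on the good slots. The last two terms in the expectation thus contribute at most $o(1)$. Finally,
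$$\bar{\mathbb E}[\mathbb 1_{\mathcal G}\log v]=(1-p)\log G-\Lambda+\psi(L)+o(1),$$
which proves (9).

**Step 5: the mobile almost knows $K_{\mathcal G}$.** Let $\mathbf x'$ be the replica that defines $\tau=\tau_k$. We show that
$$\bar I(\mathbf x;K_{\mathcal G}\mid O,\mathbf x',M,\mathcal B)=o(1).\tag{20}$$
In a good slot, whiten the Gaussian noise $K-\mathbf x$, and let $\mathbf d$ be the image of $\boldsymbol\Delta=\mathbf x-\mathbf x'$ under this map. The noise has variance $1/\gamma$ along $\mathbf u$. Given that component, the remainder has covariance at least $e^{2s}\mathbf I$ and a regression coefficient of norm at most $e^{2s}$. Hence
$$\|\mathbf d\|^2\le2\gamma|\mathbf u^\dagger\boldsymbol\Delta|^2+2e^{-2s}\|\boldsymbol\Delta\|^2.$$
Also $\sqrt G\,|\hat{\mathbf h}^\dagger\boldsymbol\Delta|\le|\mathbf g^\dagger\boldsymbol\Delta|+\|\mathbf w\|\|\boldsymbol\Delta\|$ and $\|\hat{\mathbf h}\|\ge e^{-s}$. Therefore
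$$\|\mathbf d\|^2\le e^{\tau-2s}V,\qquad V:=2+2\big(|\mathbf g^\dagger\boldsymbol\Delta|+\|\mathbf w\|\big)^2,\qquad\bar{\mathbb E}V\le c.$$

As reference law for the whitened $K-\mathbf x'$, take a mixture. It gives weight $1-e^{-s}$ to $\mathcal{CN}(0,\mathbf I)$ and weight $e^{-s}$ to the density proportional to $(1+\|\mathbf z\|^2)^{-L-1}$. The relative entropy of $\mathcal{CN}(\mathbf d,\mathbf I)$ to this mixture is at most
$$\min\big\{\|\mathbf d\|^2+2e^{-s},\ s+(L+1)\langle\mathbf d\rangle+c\big\}.$$
For $\tau\le s$, this is at most $e^{-s}(V+2)$. For $s<\tau\le s^{10}$, it is at most $c(\tau+\log(1+V))$. The latter slots contribute $o(1)$ by (15) and the Cauchy–Schwarz inequality. This proves (20).

Since $\mathbf x'$ is generated from $(O,M)$, we have $a_k-R_k=\bar I(\mathbf x;O,\mathbf x'|M)$. Conditioning on $\mathcal B$ costs $o(1)$. Applying (20) and then (19) gives
$$\begin{aligned}a_k-R_k&\ge\bar I(\mathbf x;O,K_{\mathcal G}|M,\mathcal B)-o(1)\\&\ge\tilde I_k+\bar I(\mathbf x;O_{\mathcal G}|T_0)-o(1),\end{aligned}\tag{21}$$
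where $T_0:=(K,M,\mathcal B)$ and $K=(K_{\mathcal G},A)$.

**Step 6: one good slot with nominal noise.** Let $J^\theta(t)$ equal $J(t)$ with probability $\theta$ and an erasure otherwise, independently across slots. With indices restricted to good slots, put
$$T_t:=\big(T_0,\ O(1),\dots,O(t-1),\ J^\theta(t+1),\dots,J^\theta(n)\big).$$
Work in slot $t$ on the event that it is good. Let $O^\circ=(\mathbf g,Y)$ be the observation of $\mathbf x(t)$ with fresh error and noise $(\mathbf w,Z)$. We show that
$$I(\mathbf x(t);O^\circ|T_t)\ge\theta I(\mathbf x(t);J(t)|T_t)-\theta\big[(L-1)\log\gamma+\log|\det\mathbf U|^2\big]-\Psi(\theta)-o(1).\tag{22}$$
The inequality is meant in expectation over this event.

Let $y:=y(\theta)$, and let $Z_0\sim\mathcal{CN}(0,\gamma^{-1/2})$ be fresh. Using coordinates in the orthogonal complement of $\mathbf u$, define
$$\boldsymbol\xi:=\big(\sqrt G\,\hat{\mathbf h}^\dagger\mathbf x+Z+Z_0,\ J_\perp/\sqrt y\big),\qquad\mathbf b:=(1,\sqrt y\,\mathbf w_\perp).$$
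Direct substitution gives
$$\mathbf b^\dagger\boldsymbol\xi=Y+(\mathbf w^\dagger\mathbf N+Z_0)-(\mathbf w^\dagger\mathbf u)(\mathbf u^\dagger J).$$
The last term is known from $(O^\circ,T_t)$. Revealing $\mathbf w^\dagger\mathbf N+Z_0$ adds at most $\gamma^{1/2}\mathbb E|\mathbf w^\dagger\mathbf N|^2=o(1)$ information about $(\mathbf x,J)$. Consequently,
$$I(\mathbf x;O^\circ|T_t)=I(\mathbf x,J;O^\circ|T_t)\ge h(\mathbf b^\dagger\boldsymbol\xi|\mathbf b,T_t)-\log\pi e-o(1).\tag{23}$$

Next,
$$h(\boldsymbol\xi|T_t)\ge I(\mathbf x;J|T_t)+h(\mathbf N_\perp|K-\mathbf x)-(L-1)\log y+\log\pi e.$$
Given $\mathbf u^\dagger\mathbf N$, the vector $K-\mathbf x$ carries at most $e^{-2s}\mathbb E\|\mathbf N\|^2=o(1)$ information about $\mathbf N_\perp$. Thus
$$h(\mathbf N_\perp|K-\mathbf x)\ge h(\mathbf N)-h(\mathbf u^\dagger\mathbf N)-o(1)=(L-1)\log\frac{\pi e}\gamma-\log|\det\mathbf U|^2-o(1).$$
Apply Lemma 7 conditionally on $T_t$, and substitute into (23). The multiples of $\log\pi e$ cancel, and (4) gives (22).

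**Step 7: proof of (10).** Apply Lemma 6 conditionally on $T_t$, with $\mathbf m=K(t)$ and $\eta=s^{-3}$. On good slots the mean of its parameter $v$ is $e^{O(s)}$, and the function $(1+\log(1+v))^2$ is concave. By (16) and (17), replacing $O^\circ$ with the actual $O(t)$ in (22) costs on average
$$s^3H(\mathcal B)/n+O(s^{-1})=o(1).$$

The chain rule gives the telescoping identity
$$I(\mathbf x;O_{\mathcal G}|T_0)-I(\mathbf x;J^\theta_{\mathcal G}|T_0)=\sum_t\big[I(\mathbf x;O(t)|T_t)-\theta I(\mathbf x(t);J(t)|T_t)\big],$$
with each summand restricted to the event that $t$ is good. Each first term on the right is at least $I(\mathbf x(t);O(t)|T_t)$.

The outputs $J(t)$ are independent given $(\mathbf x,T_0)$. The chain rule and the fact that conditioning reduces entropy therefore give $I(\mathbf x;J_{\mathcal G}^\theta|T_0)\ge\theta I(\mathbf x;J|T_0)$. Summing (22), we obtain
$$\bar I(\mathbf x;O_{\mathcal G}|T_0)\ge\theta\bar I(\mathbf x;J|T_0)-\theta\big[(L-1)\Lambda+\delta\big]-\Psi(\theta)-o(1).$$
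Because $K$ is a degraded version of $J$, we have $\bar I(\mathbf x;J|T_0)=I_J-\ell_k-\tilde I_k$. Substituting into (21) proves (10).

### F. Proof for Theorem 2

**Upper bound.** Fix $r>0$ and $\nu\in[r^2/(1+r),r/2]$. Both $r-\nu$ and $\nu/r$ lie in $(0,1/2]$. We may assume that $R_1+rR_2\ge\log P+r\log G+\phi(r)$. Since $R_1\le\log P+c$, the hypothesis of Lemma 4 then holds with $c_0$ depending on $r$.

Apply (10) to mobile 1 with $\theta=r-\nu$, using
$$(1-r+\nu)\tilde I_1\ge\nu\tilde I_1\ge\nu(I_1-\ell_1).$$
Apply it to mobile 2 with $\theta=\nu/r$, and multiply by $r$. Adding the two inequalities and using (8) gives
$$a_1+ra_2-R_1-rR_2\ge\nu I_1+(r-\nu)I_2-r(\Lambda+\delta)-\Psi(r-\nu)-r\Psi(\nu/r)-o(1).$$
Substitute (9), and note that $\psi(2)+\delta=\psi(1)$:
$$R_1+rR_2\le(1-\nu)a_1+\nu a_2+r\big(\log G+\psi(1)\big)+\Psi(r-\nu)+r\Psi(\nu/r)+o(1).$$
Lemma 2 and minimization over $\nu$ give the upper bound.

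**Lower bound.** Put $y_1:=y(r-\nu)$ and $y_2:=y(\nu/r)$. Send the private streams on unit zero-forcing beams, with power $Gy_2$ for mobile 1 and $Gy_1$ for mobile 2. Give the remaining power to a common layer whose normalized covariance $\mathbf S$ attains $\beta(1-\nu,\nu)$.

Let $s_k:=\mathbf u_k^\dagger\mathbf S\mathbf u_k$, and let $\bar k$ denote the other mobile. The estimated zero-forcing gain is exponential with unit mean. As in Appendix A, mobile $k$ supports the following private and common rates, up to $o(1)$:
$$R_k^p=\log(Gy_{\bar k})+\psi(1)-\mathbb E\log(1+y_k\rho),$$
$$R_k^c=\log P+\psi(2)+\mathbb E\log s_k-\log(Gy_{\bar k})-\psi(1).$$
We claim that some $\nu$ in the stated interval makes
$$R_2^c-R_1^c=\mathbb E\log(s_2/s_1)+\log(y_2/y_1)\tag{24}$$
vanish. The optimal $s_k$ are unique, and first-order optimality gives $\nu\le s_k\le1$. Hence (24) is continuous in $\nu$.

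A unitary map exchanges the lines spanned by $\mathbf u_1$ and $\mathbf u_2$, so the pair $(s_2,s_1)$ is also feasible. First-order optimality in that direction gives $(1-\nu)s_2/s_1+\nu s_1/s_2\le1$, that is,
$$\frac\nu{1-\nu}\le\frac{s_2}{s_1}\le1.$$
At $\nu=r^2/(1+r)$ we have $y_1=y_2$, so (24) is nonpositive.

Differentiating (5) and applying Jensen's inequality gives $d\theta/d\log y\le\theta(1-\theta)$. At $\nu=r/2$ it follows that
$$\frac{y_2}{y_1}=\frac{y(1/2)}{y(\nu)}\ge\frac{1-\nu}\nu,$$
so (24) is nonnegative. This proves the claim.

For this $\nu$, assign the common layer to mobile 1. The weighted rate is
$$(1-\nu)R_1^c+\nu R_2^c+R_1^p+rR_2^p.$$
It equals $\log P+r\log G$ plus the expression in (11) evaluated at $\nu$, which is at least $\phi(r)$.

**Uniformity.** At $r=0$, the result follows from Lemma 2 and beamforming to mobile 1. As their small arguments tend to zero, $\Psi(\theta)$ and $\beta(1-\nu,\nu)$ tend to zero. Thus $\phi$ is continuous on $[0,1]$.

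After subtracting $\log P+r\log G$, the support functions of the inner and outer bounds are convex in $r$ and converge pointwise to $\phi$. Convex functions on a compact interval that converge pointwise to a continuous limit converge uniformly. This completes the proof.
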